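\documentclass{elsarticle}
\usepackage{amsmath,amsthm,amssymb}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\PP{{\mathbb P}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\lcm}{\mathrm{lcm}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bb}[1]{\mathbf{#1}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proofof}[1]{\medskip\noindent{\it Proof of #1}.}{\hfill$\Box$\medskip}
\newenvironment{mylist}{\begin{list}{}{
\setlength{\topsep}{2mm}\setlength{\parsep}{0mm}\setlength{\itemsep}{0.5mm}
\setlength{\labelwidth}{7mm}\setlength{\labelsep}{3mm}\setlength{\leftmargin}{12mm}
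}}{\end{list}}

\begin{document}
\begin{frontmatter}
\title{Isomorphism, quotients and commensurability for interval groups of type $D_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The interval group associated with a proper quasi-Coxeter element of the Coxeter group $W(D_n)$ is known not to be isomorphic to the Artin group of type $D_n$. We prove that it is not commensurable with any Artin group, and that it has no non-cyclic Artin group as a quotient. We also solve the isomorphism problem within the family of all interval groups of quasi-Coxeter elements of type $D$. Groups arising from different ranks or different conjugacy classes are never quotients of one another, and they can be told apart by their finite quotients.
\end{abstract}
\end{frontmatter}

\section{Introduction}
This article concerns the interval groups associated with the quasi-Coxeter elements of the Coxeter group $W(D_n)$, for $n\geq4$. We decide when two of these groups are isomorphic. We also show that those that do not come from Coxeter elements differ from every Artin group, even after passage to subgroups of finite index.

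The groups have short presentations. Let $\Delta_n$ be the $n$-gon, and let $a_1,\ldots,a_n$ be the generators of the Artin group $A(\Delta_n)$, in cyclic order. For $0\leq t\leq n-2$, we define $G_{n,t}$ to be the quotient of $A(\Delta_n)$ by the normal closure of the commutator
\begin{equation}\label{eq:tc}
[a_1,va_nv^{-1}],\quad\mbox{where}\quad v:=a_2^{-1}\cdots a_{t+1}^{-1}a_{t+2}\cdots a_{n-1}.
\end{equation}
It is shown in \cite{BHNR} that $G_{n,t}\cong G_{n,n-2-t}$ and $G_{n,0}\cong A(D_n)$. By \cite[Theorem A]{BNR} and \cite[Theorem 1.1]{BHNR}, the groups $G_{n,t}$ with $0\leq t\leq(n-2)/2$ are the interval groups of the conjugacy classes of quasi-Coxeter elements of $W(D_n)$. The Coxeter elements correspond to $t=0$, and the other quasi-Coxeter elements are called \emph{proper}.

Baumeister, Holt, Neaime and Rees proved that $G_{n,t}\not\cong A(D_n)$ for $1\leq t\leq n-3$ \cite[Theorem 1.3]{BHNR}; they gave a different proof for even $n$ in \cite{PartII}. They left open whether different values of $t$ give different groups, and the abelianisations that they computed are the same for all $t$ in this range. More recently, Baumeister, Paris and Rees \cite{BPR} used mapping class groups to show that, for these $t$ and $n\geq5$, the group $G_{n,t}$ does not map onto the braid group on $n$ strands. They left open the case $n=4$.

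Our first result settles the isomorphism problem.

\begin{theorem}\label{thm:isom}
Let $n,n'\geq4$, $0\leq t\leq(n-2)/2$ and $0\leq t'\leq(n'-2)/2$. Then the following are equivalent:
\begin{mylist}
\item[(1)] $G_{n,t}$ and $G_{n',t'}$ are isomorphic;
\item[(2)] $G_{n',t'}$ is a quotient of $G_{n,t}$;
\item[(3)] $G_{n,t}$ and $G_{n',t'}$ have the same finite quotients;
\item[(4)] $n=n'$ and $t=t'$.
\end{mylist}
\end{theorem}

The other two results compare $G_{n,t}$ with arbitrary Artin groups of finite rank, whether or not of spherical type. Two groups are \emph{commensurable} if they have isomorphic subgroups of finite index.

\begin{theorem}\label{thm:quot}
If $n\geq4$ and $1\leq t\leq n-3$, then every Artin group that is a quotient of $G_{n,t}$ is cyclic.
\end{theorem}

\begin{theorem}\label{thm:comm}
If $n\geq4$ and $1\leq t\leq n-3$, then $G_{n,t}$ is not commensurable with any Artin group.
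\end{theorem}

\begin{remark}
Each of the three theorems implies that $G_{n,t}\not\cong A(D_n)$ for $1\leq t\leq n-3$. Theorem~\ref{thm:quot} contains the theorem of \cite{BPR}, together with the case $n=4$. The range of $t$ in Theorems~\ref{thm:quot} and~\ref{thm:comm} cannot be enlarged, and $\Z$ is a quotient of every $G_{n,t}$.
\end{remark}

In Section~\ref{sec:isom} we prove Theorem~\ref{thm:isom}. We use a version of the Burau representation to control the elements that have a central power. Invariants derived from the centre were used by Paris \cite{Paris} to classify the Artin groups of spherical type; for the finite quotients of those groups, see \cite{GHP,HNRSV}.

In Section~\ref{sec:free} we show that, up to finite index and a central subgroup, $G_{n,t}$ is the fundamental group of a partial compactification of a moduli space of marked spheres. With a theorem of Arapura \cite{Arapura}, this allows us to prove that every homomorphism from a subgroup of finite index onto a non-abelian free group virtually factors through a closed surface group. In Section~\ref{sec:artin} we deduce Theorems~\ref{thm:quot} and~\ref{thm:comm}.

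We have not been able to decide whether two non-isomorphic groups $G_{n,t}$ and $G_{n',t'}$, both arising from proper quasi-Coxeter elements, can be commensurable. Nor do we solve the word problem, which was raised in \cite{BHNR}.

\section{Notation and preliminary lemmas}\label{sec:notation}
From now on we assume that $0\leq t\leq(n-2)/2$, and we put
\[G:=G_{n,t},\qquad q:=t+1,\qquad p:=n-q,\]
so that $p\geq q\geq1$. The group $W:=W(D_n)$ acts on $\R^n$ by signed permutations. Its roots $\alpha$ satisfy $(\alpha,\alpha)=2$, and its reflections are the maps $r_\alpha:x\mapsto x-(x,\alpha)\alpha$.

We write $|u|$ for the least number of reflections whose product is $u\in W$, and we call a factorisation into $|u|$ reflections \emph{reduced}. By \cite[Lemmas 2 and 3]{Carter}, $|u|$ is the rank of $1-u$. So the roots in a reduced factorisation of $u$ span the image of $1-u$, and the fixed space of $u$ is their orthogonal complement.

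Let $w\in W$ be the product of two disjoint negative cycles of lengths $p$ and $q$. Then
\[\chi(z):=\det(1-zw)=(1+z^p)(1+z^q),\]
and $|w|=n$. The element $w$ is quasi-Coxeter, which means that the reflections in some reduced factorisation of $w$ generate $W$. The interval $[1,w]$ is the set of $u\in W$ with $|u|+|u^{-1}w|=n$, and it contains every reflection. The interval group has a generator $\bb u$ for each $u\in[1,w]$, and a relation $\bb u\bb v=\bb x$ whenever $u,v,x\in[1,w]$ satisfy $uv=x$ and $|u|+|v|=|x|$. By the results of \cite{BNR,BHNR} quoted in the introduction, we may identify it with $G$.

The group $G$ is generated by the elements $\bb r$, where $r$ is a reflection. It maps onto $W$ by $\bb u\mapsto u$, and hence onto $\Sym(n)$. There is also an epimorphism $\lambda:G\to\Z$ with $\lambda(\bb u)=|u|$. Since the $a_i$ are all conjugate, $\lambda$ is the abelianisation map, and $\lambda(a_i)=\pm1$.

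\begin{lemma}\label{lem:sym}
Suppose that $n\geq5$.
\begin{mylist}
\item[(i)] Every homomorphism $G\to\Sym(m)$ with $m<n$ has cyclic image.
\item[(ii)] Any two epimorphisms $G\to\Sym(n)$ differ by an automorphism of $\Sym(n)$.
\end{mylist}
\end{lemma}
\begin{proof}
By \cite[Theorem A]{Lin}, every homomorphism from the braid group on $n\geq5$ strands to $\Sym(m)$ with $m<n$ has cyclic image. So $a_1,\ldots,a_{n-1}$ have the same image. Since $a_n$ braids with $a_1$ and commutes with $a_2$, it has that image too. This proves (i). Part (ii) is proved for $A(\Delta_n)$ in \cite[Proposition 4.1]{BHNR}, and so it holds for $G$.
\end{proof}

\begin{lemma}\label{lem:h}
Let $h$ be the least positive integer with $w^h=\pm1$.
\begin{mylist}
\item[(i)] The element $\bb w^h$ is central in $G$.
\item[(ii)] We have $h=\varepsilon\,\lcm(p,q)$, where $\varepsilon=1$ if the same powers of $2$ divide $p$ and $q$, and $\varepsilon=2$ otherwise.
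\item[(iii)] The pair $(p,q)$ is determined by $n$ and $h$, and also by $n$ and $\lcm(p,q)$.
\end{mylist}
\end{lemma}
\begin{proof}
(i) For a reflection $r$, put $u:=wr$ and $r':=wrw^{-1}$. Then $\bb w=\bb u\bb r=\bb r'\bb u$, so $\bb w\bb r\bb w^{-1}=\bb r'$. Hence $\bb w^h$ commutes with every $\bb r$.

(ii) We have $w^j=\pm1$ exactly when $j/p$ and $j/q$ are integers of the same parity.

(iii) Write $p=dp_0$ and $q=dq_0$, where $d=\gcd(p,q)$. Then $\varepsilon=1$ exactly when $n/d=p_0+q_0$ is even. So $p_0+q_0$ is coprime to $\varepsilon p_0q_0$, and $d=\gcd(n,h)=\gcd(n,\lcm(p,q))$. Thus either set of data determines $d$, then $\varepsilon$, and then $pq=d\,\lcm(p,q)$.
\end{proof}

By a \emph{closed surface group} we mean the fundamental group of a closed orientable surface of genus at least $2$. Such a group is not a free product of non-trivial groups. The centraliser of each of its non-trivial elements is infinite cyclic and self-normalising. The following result is due to B.~Baumslag \cite{Baumslag} for free products and to Greenberg \cite{Greenberg} for surface groups.

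\begin{lemma}\label{lem:normal}
In a free product of two non-trivial groups, and in a closed surface group, every finitely generated normal subgroup of infinite index is trivial.
\end{lemma}

\section{Proving non-isomorphism}\label{sec:isom}
The aim of this section is to prove Theorem~\ref{thm:isom}.

\subsection{A representation of $G$}
Let $z$ be an indeterminate, and let $\Lambda:=\Z[z,z^{-1}]$. Put $E:=(1-w)^{-1}$. Since $w$ is orthogonal, the adjoint of $E$ is $E^*=1-E=-wE$. We define
\[B:=E+zE^*=1+(z-1)E^*=(1-zw)E.\]
The form $(Ex,y)$ is familiar from the study of the interval $[1,w]$ (see \cite{BW}), and for a Coxeter element the representation below is the usual generalisation of the Burau representation. We give the proofs, since we need them for quasi-Coxeter elements.

\begin{lemma}\label{lem:triangular}
Let $w=r_1\cdots r_n$, where $r_i=r_{\alpha_i}$. Then $(E\alpha_i,\alpha_i)=1$ for all $i$, and $(E\alpha_i,\alpha_j)=0$ for $i<j$.
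\end{lemma}
\begin{proof}
The first claim follows from $E+E^*=1$. For $x:=E\alpha_i$ we therefore have $wx=x-\alpha_i=r_ix$. So $x$ is fixed by
\[r_iw=(r_ir_1r_i)\cdots(r_ir_{i-1}r_i)\,r_{i+1}\cdots r_n.\]
This factorisation is reduced, so $x$ is orthogonal to $\alpha_{i+1},\ldots,\alpha_n$.
\end{proof}

\begin{proposition}\label{prop:burau}
With respect to a suitable basis of $\R^n$, the formula $\rho(\bb u):=1-(1-u)B$ defines a homomorphism $\rho:G\to\GL_n(\Lambda)$ with the following properties.
\begin{mylist}
\item[(i)] Putting $z=1$ gives the map $G\to W$, and $\det\rho(g)=(-z)^{\lambda(g)}$ for all $g\in G$.
\item[(ii)] There is a matrix $J\in M_n(\Lambda)$ with $\det J=\chi(z)$, such that $1-\rho(g)\in M_n(\Lambda)J$ for all $g\in G$.
\item[(iii)] Any matrix over an integral domain containing $\Lambda$ that commutes with $\rho(G)$ is scalar.
\item[(iv)] The group $\rho(G)$ is not virtually abelian.
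\end{mylist}
\end{proposition}
\begin{proof}
Consider a defining relation $\bb u\bb v=\bb x$. Reduced factorisations of $u$, $v$ and $x^{-1}w$ combine to give one of $w$. So, by Lemma~\ref{lem:triangular}, $E^*$ maps the image of $1-v$ into the orthogonal complement of the image of $1-u$, which is the kernel of $1-u$. Hence $(1-u)B(1-v)=(1-u)(1-v)$, and
\[\rho(\bb u)\rho(\bb v)=1-\bigl((1-u)+(1-v)-(1-u)(1-v)\bigr)B=\rho(\bb x).\]
For a reflection we have $\rho(\bb r_\alpha)=1-P_\alpha$, where $P_\alpha x=(Bx,\alpha)\alpha$. The map $P_\alpha$ has rank $1$ and trace $(B\alpha,\alpha)=1+z$, so $\det\rho(\bb r_\alpha)=-z$. Thus $\rho$ is a representation, and (i) holds because $B=1$ when $z=1$.

Now choose the factorisation in Lemma~\ref{lem:triangular} so that the $r_i$ generate $W$. The integral span of the $\alpha_i$ is $W$-invariant, and so it contains all of the roots. We use the $\alpha_i$ as our basis, and define $J_{ij}:=(B\alpha_j,\alpha_i)$. By Lemma~\ref{lem:triangular} and $E+E^*=1$, the entries of $J$ lie in $\Z[z]$, and $J$ is unitriangular when $z=0$. Since $\det J$ is a constant multiple of $\det B$, we get $\det J=\chi(z)$. If $\alpha$ has coordinate column $y\in\Z^n$, then $P_\alpha$ has matrix $yy^{\mathsf T}J$. So $\rho(G)\leq\GL_n(\Lambda)$. The elements of $\GL_n(\Lambda)$ of the form $1-CJ$, with $C\in M_n(\Lambda)$, form a subgroup, and (ii) follows.

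A matrix that commutes with every $P_\alpha$ has every root as an eigenvector. The eigenvalues of two adjacent simple roots are equal, because their sum is a root. This proves (iii).

Finally, for $k\geq1$, the matrix $1-\rho(\bb r_\alpha)^k$ is a non-zero multiple of $P_\alpha$. So if $\rho(\bb r_\alpha)^k$ and $\rho(\bb r_\beta)^k$ commute, then so do $P_\alpha$ and $P_\beta$, and hence so do $r_\alpha$ and $r_\beta$. This proves (iv).
\end{proof}

\subsection{Elements with a central power}

\begin{proposition}\label{prop:periodic}
Suppose that $g\in G$ has $k:=\lambda(g)>0$, and that $g^m$ is central for some $m\geq1$. Then $k\geq n$. If $k=n$, then the image of $g$ in $W$ is the product of two disjoint negative cycles of lengths $p$ and $q$.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:burau}\,(i) and (iii), $\rho(g)^m$ is the scalar $\pm z^{mk/n}$. So the eigenvalues of $\rho(g)$ have the form $\zeta_iz^{k/n}$, for $1\leq i\leq n$, where the $\zeta_i$ are roots of unity. The element
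\[D(z):=\det(1-\rho(g))=\prod_{i=1}^n(1-\zeta_iz^{k/n})\]
of $\Lambda$ is therefore a polynomial of degree $k$ with constant term $1$. It is divisible by $\chi(z)$, by Proposition~\ref{prop:burau}\,(ii). Hence $k\geq n$.

If $k=n$ then $D(z)=\chi(z)$. Putting $z=1$ in the characteristic polynomial of $\rho(g)$, we see that the image $u$ of $g$ in $W$ has eigenvalues $\zeta_i$. So $\det(1-zu)=(1+z^p)(1+z^q)$. A positive cycle of $u$ of length $j$ contributes the factor $1-z^j$ to this determinant, and a negative one contributes $1+z^j$. There are no positive cycles, since $\chi(1)\neq0$. The lengths of the negative cycles can be read off in turn, by looking at the zero of smallest positive argument, and they are $p$ and $q$.
\end{proof}

\subsection{The centre of the profinite completion}
Let $\widehat G$ be the profinite completion of $G$, and let $\hat\lambda:\widehat G\to\widehat\Z$ be the map induced by $\lambda$. This is the abelianisation map of $\widehat G$.

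\begin{proposition}\label{prop:profinite}
The image under $\hat\lambda$ of the centre of $\widehat G$ is $nh\widehat\Z$.
\end{proposition}
\begin{proof}
The image is closed, and it contains $\lambda(\bb w^h)=nh$. Conversely, let $g$ be central in $\widehat G$, let $l$ be a prime, and let $k\in\Z_l$ be the $l$-adic component of $\hat\lambda(g)$. We need to show that $k\in nh\Z_l$.

Let $\theta$ be a root of unity of order prime to $l$, and put $\cO:=\Z_l[\theta]$. We embed $\Lambda$ in the profinite ring $\cO[[X]]$ by $z\mapsto\theta(1+X)$. Then $\rho$ extends continuously to $\widehat G$, and $\rho(g)$ is a scalar $c\in\cO[[X]]$, by Proposition~\ref{prop:burau}\,(iii). By continuity,
\[c^n=(-\theta)^{\hat\lambda(g)}(1+X)^k,\qquad (1-c)^n\in\chi(z)\,\cO[[X]].\]
The first of these shows that $c=c_0(1+X)^j$, where $c_0$ is a root of unity in $\cO$ and $j:=k/n\in\Q_l$. The coefficient of $X$ shows that $j\in\Z_l$. We may now substitute $X=\xi-1$, for any root of unity $\xi$ of $l$-power order, and we find that
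\begin{equation}\label{eq:xi}
c_0\,\xi^j=1\quad\mbox{whenever}\quad\chi(\theta\xi)=0.
\end{equation}

Suppose that $l$ is odd, and let $m\in\{p,q\}$. Choose $\theta$ of $2$-power order with $\theta^m=-1$. Then \eqref{eq:xi} applies whenever $\xi^m=1$. Taking $\xi=1$ gives $c_0=1$, and then the other values of $\xi$ give $j\in m\Z_l$. Since $j$ does not depend on $\theta$, we have $j\in h\Z_l$.

Suppose that $l=2$. Take $\theta=1$, so that $c_0=\pm1$. Let $2^a$ and $2^b$, with $a\geq b$, be the $2$-parts of $p$ and $q$ in some order. Then \eqref{eq:xi} applies to the roots of unity of orders $2^{a+1}$ and $2^{b+1}$. The former give $j\in2^a\Z_2$. If $a>b$, then the latter give $c_0=1$, and the former now give $j\in2^{a+1}\Z_2$. In both cases $j\in h\Z_2$, by Lemma~\ref{lem:h}\,(ii).
\end{proof}

\begin{proofof}{Theorem~\ref{thm:isom}}
We use primes to denote the data associated with $G':=G_{n',t'}$. Clearly (4) implies (1), and (1) implies both (2) and (3).

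Assume (2), and let $\psi:G\to G'$ be an epimorphism. It induces an isomorphism of abelianisations, so one of the elements $g=\psi(\bb w)^{\pm1}$ has $\lambda'(g)=n$. Moreover $g^h$ is central in $G'$. Hence $n\geq n'$, by Proposition~\ref{prop:periodic} applied to $G'$. Since $G$ maps onto $\Sym(n')$, Lemma~\ref{lem:sym}\,(i) rules out $n>n'$. So $n=n'$, and the image $u$ of $g$ in $W$ is the product of disjoint negative cycles of lengths $p'$ and $q'$.

If $n\geq5$ then, by Lemma~\ref{lem:sym}\,(ii), the images of $u$ and $w$ in $\Sym(n)$ have the same order. That is, $\lcm(p',q')=\lcm(p,q)$, and so $t=t'$ by Lemma~\ref{lem:h}\,(iii). If $n=4$, then we use the fact that $u^h$ is central in $W$, so that $h'$ divides $h$. Here $h=3$ for $t=0$ and $h=2$ for $t=1$, so again $t=t'$.

Now assume (3). By Lemma~\ref{lem:sym}\,(i), $n$ is the least integer $m\geq4$ such that $G$ has a non-cyclic image in $\Sym(m)$. So $n=n'$. Finitely generated groups with the same finite quotients have isomorphic profinite completions \cite{DFPR}. Hence $nh=n'h'$ by Proposition~\ref{prop:profinite}, and $t=t'$ by Lemma~\ref{lem:h}\,(iii).
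\end{proofof}

\section{Free quotients of subgroups of finite index}\label{sec:free}
For the rest of the article we assume that $t\geq1$, so that $p\geq q\geq2$. This section is devoted to the proof of the following result.

\begin{proposition}\label{prop:free}
Let $H$ be a subgroup of finite index in $G$, and let $f:H\to F$ be an epimorphism onto a non-abelian free group.
\begin{mylist}
\item[(i)] If $a_1^k\in H$, then $f(a_1^k)=1$.
\item[(ii)] There are a subgroup $H_1$ of finite index in $H$, a closed surface group $\Pi$, and an epimorphism $\kappa:H_1\to\Pi$ with finitely generated kernel, such that $f|_{H_1}$ factors through $\kappa$.
\end{mylist}
\end{proposition}

\subsection{A description of $G$ by mapping classes}
We refer to \cite{FM} for the basic facts about mapping class groups. We mark the points $0$ and $\infty$ on the Riemann sphere, together with the set $\Omega=\{x_1,\ldots,x_n\}$ of $n$th roots of unity, in cyclic order. Let $M$ be the group of orientation-preserving mapping classes that fix $0$ and $\infty$ and preserve $\Omega$, and let $PM$ be the subgroup that fixes all of the marked points.

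In this subsection and the next but one, a \emph{curve} on the sphere is an isotopy class of simple closed curves with at least two marked points on each side. We write $T_c$ for the Dehn twist about $c$. We say that $c$ has \emph{level} $j$ if it separates $0$ from $\infty$, and has $j$ points of $\Omega$ on the same side as $0$. The curves of any given level form a single $M$-orbit.

By \cite{KP,CC}, mapping $a_i$ to the half-twist about the arc of the unit circle from $x_i$ to $x_{i+1}$ embeds $A(\Delta_n)$ in $M$, and $M$ is the semidirect product of $A(\Delta_n)$ with the group of rotations of order dividing $n$. Let $N$ be the kernel of $A(\Delta_n)\to G$. By \cite[Lemma 2.5\,(i)]{BHNR}, $N$ is invariant under the cyclic permutation of the $a_i$. So $N$ is normal in $M$, and $G$ has index $n$ in $M/N$.

The element $va_nv^{-1}$ in \eqref{eq:tc} is the half-twist about an arc that runs from $x_1$ to $x_2$ the long way round the circle. This arc passes the points $x_n,\ldots,x_3$ on one side or the other, according to the signs of the exponents in $v$. Together with the arc of $a_1$, it forms a simple closed path that separates $0$ from $\infty$, and has $t=q-1$ points of $\Omega$ on one side and $p-1$ on the other. By interchanging the names of $0$ and $\infty$ if necessary, we may assume that the side with $q-1$ points contains $0$. Any two pairs of arcs of this kind are equivalent under $M$. So $N$ is the normal closure in $M$ of the commutator of the half-twists about any such pair.

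Now choose a simple path that avoids $\infty$, starts at $0$, and visits the points of $\Omega$ in some order $y_1,\ldots,y_n$. Let $\sigma_j$ be the half-twist about its segment from $y_j$ to $y_{j+1}$. Let $T_j$ be the twist about the curve of level $j$ that surrounds its segment from $0$ to $y_j$. Then $M$ is generated by $T_1$ and the $\sigma_j$, and $T_j$ commutes with all of these except $\sigma_j$. Put
\[\sigma:=\sigma_q,\qquad\sigma':=T_q\sigma T_q^{-1}.\]
The arcs of $\sigma$ and $\sigma'$ form a pair of the kind just described, so $N$ is the normal closure of $[\sigma,\sigma']$. The standard relation $T_{q+1}T_q^{-1}=\sigma\,(T_qT_{q-1}^{-1})\,\sigma$ between full twists in a braid group can be rewritten as
\begin{equation}\label{eq:rel}
\sigma\sigma'\,T_q^2=T_{q-1}T_{q+1}.
\end{equation}
The elements $T_{q-1}$ and $T_{q+1}$ commute with each other and with $\sigma$.

\begin{lemma}\label{lem:central}
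Let $N'$ be the normal closure of $T_q^2$ in $M$. Then $N\leq N'$, and $N'/N$ is cyclic and central in $M/N$. So the natural map $G\to M/N'$ has cyclic central kernel, and its image has finite index.
\end{lemma}
\begin{proof}
By \eqref{eq:rel}, in any quotient of $M$, the element $\sigma$ commutes with $\sigma'$ if and only if it commutes with $T_q^2$. The other generators of $M$ commute with $T_q$. So $N$ is the smallest normal subgroup of $M$ modulo which $T_q^2$ is central.
\end{proof}

For $q=1$, the corresponding description of $A(D_n)$ is the one by orbifold braids that was given by Allcock \cite{Allcock}.

\subsection{Maps to algebraic curves}
Let $Y$ be a connected smooth complex quasi-projective variety. A \emph{pencil} on $Y$ is a surjective morphism $\phi:Y\to C$ onto a smooth algebraic curve, with connected general fibre. The image $\Phi$ in $\pi_1(Y)$ of the fundamental group of a general fibre is finitely generated and normal. The quotient $\pi_1(Y)/\Phi$ is the orbifold fundamental group $\pi_1^{\rm orb}(C)$, with cone points given by the multiple fibres; see \cite{Catanese} and \cite[Lemma 1.5]{Nori}. The following is a well-known consequence of the work of Arapura; compare \cite{Catanese}.

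\begin{proposition}\label{prop:pencil}
If $f:\pi_1(Y)\to F$ is an epimorphism onto a non-abelian free group, then there is a pencil $\phi:Y\to C$ such that $f$ factors through $\phi_*:\pi_1(Y)\to\pi_1(C)$.
\end{proposition}
\begin{proof}
Consider the variety of characters $\eta:\pi_1(Y)\to\C^*$ with $H^1(Y,\C_\eta)\neq0$. Arapura \cite[Section V]{Arapura} proved that each of its positive-dimensional irreducible components through the trivial character has the form $\phi^*\Hom(\pi_1(C),\C^*)$, for some pencil $\phi$. The torus $f^*\Hom(F,\C^*)$ lies in this variety, and so it lies in such a component. Then every character of $F$ is trivial on $f(\Phi)$, so $f(\Phi)\leq[F,F]$. By Lemma~\ref{lem:normal}, $f(\Phi)$ is trivial. Finally, $\pi_1(C)$ is obtained from $\pi_1^{\rm orb}(C)$ by killing elements of finite order, and $F$ is torsion-free.
\end{proof}

Suppose that $\pi_1(C)$ is non-abelian, so that $C$ is hyperbolic. We call an element of $\pi_1(C)$ \emph{positive} if it is conjugate to a positive power of a positively oriented loop around a puncture. There are no such elements when $C$ is compact. We view $\pi_1(C)$ as a Fuchsian group. The positive elements are then parabolic, and they all lie in just one of the two conjugacy classes of parabolic elements of $\mathrm{PSL}_2(\R)$. This gives us the following two facts.
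\begin{mylist}
\item[(P1)] The inverse of a positive element is not positive.
\item[(P2)] The centraliser of a positive element is an infinite cyclic group $\langle\mu\rangle$, whose positive elements are exactly the $\mu^k$ with $k>0$.
\end{mylist}

\subsection{The proof of Proposition~\ref{prop:free}}
We recall that $PM$ is the fundamental group of the moduli space $\cM$ of spheres with $n+2$ labelled points. This has a smooth projective compactification $\overline\cM$ whose boundary is a normal crossing divisor \cite{Knudsen}. The components of the boundary correspond to the $PM$-orbits of curves on the sphere. We choose the handedness of twists so that the positively oriented meridians of a component are the Dehn twists about the corresponding curves. The local fundamental group at a boundary point is generated by commuting Dehn twists.

Let $H$ and $f$ be as in the proposition. Since $F$ has trivial centre, Lemma~\ref{lem:central} shows that $f$ factors through the image $\overline H$ of $H$ in $M/N'$. Choose a normal subgroup $K$ of finite index in $M$, such that
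\[N'\leq K\leq PM,\qquad K/N'\leq\overline H,\qquad T_q\notin K.\]
The last condition can be met because $N'$ has trivial image in $H_1(PM;\Z/2\Z)$, whereas $T_q$ does not. Indeed, the ratio $y_1/y_n$ winds once around $0$ along the loop $T_q$. We fix an even integer $m>0$ such that $K$ contains all $m$th powers in $M$.

Let $Y^\circ$ be the finite cover of $\cM$ with fundamental group $K$. Let $U$ be obtained from $\overline\cM$ by deleting the singular locus of the boundary, and all boundary components except those of level $q$. Let $Y$ be the normalisation of $U$ in $Y^\circ$. Since $U\setminus\cM$ is a smooth divisor, $Y$ is a smooth quasi-projective variety. The meridians of $Y\setminus Y^\circ$ are the $M$-conjugates of $T_q^2$, so $\pi_1(Y)=K/N'$.

The image of $K/N'$ in $F$ has finite index, so Proposition~\ref{prop:pencil} provides a pencil $\phi:Y\to C$ through which the map $K/N'\to F$ factors. In particular, $\pi_1(C)$ is non-abelian. We regard $\phi_*$ as a homomorphism $K\to\pi_1(C)$ that is trivial on $N'$.

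For each curve $c$ on the sphere, $T_c^m$ is represented by a positively oriented loop around the centre of a holomorphic punctured disc in $Y^\circ$. By Picard's theorem, the composite of this disc with $\phi$ extends across the centre, as a map to the smooth compactification $\overline C$. Therefore
\begin{equation}\label{eq:pos}
\phi_*(T_c^m)\mbox{ is either trivial or positive.}
\end{equation}
We call $c$ \emph{active} if $\phi_*(T_c^m)$ is positive.

\begin{lemma}\label{lem:average}
Let $c$ be an active curve, and let $D$ be either of the discs bounded by $c$. Then there are two marked points in $D$ with the following property: every set of marked points in $D$ that contains them both is the set enclosed by some active curve in $D$.
\end{lemma}
\begin{proof}
Let $P\leq PM$ be the pure braid group of $D$. It centralises $T_c$. So, by (P2), there are an element $\mu$ and a homomorphism $b:P\cap K\to\Z$ with $\phi_*(y)=\mu^{b(y)}$. Moreover $b(T_d^m)\geq0$ for every curve $d$ in $D$, with strict inequality exactly when $d$ is active. For $y\in P$, define
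\[\bar b(y):=\sum_x b(xy^mx^{-1}),\]
where $x$ runs over a transversal of $P\cap K$ in $P$. This is $m$ times the transfer of $b$, so it is a homomorphism $P\to\Z$. We have $\bar b(T_d)\geq0$, with strict inequality exactly when some curve in the $P$-orbit of $d$ is active.

The abelianisation of $P$ has a basis $\{A_{ij}\}$, indexed by the pairs of marked points in $D$. The image of $T_d$ is the sum of the $A_{ij}$ over the pairs enclosed by $d$. In particular, each $A_{ij}$ is the image of a Dehn twist, and so $\bar b(A_{ij})\geq0$. Since $\bar b(T_c)>0$, we have $\bar b(A_{ij})>0$ for some pair. Then $\bar b(T_d)>0$ for every curve $d$ in $D$ that encloses this pair, and the result follows.
\end{proof}

\begin{lemma}\label{lem:inactive}
No curve is active.
\end{lemma}
\begin{proof}
No curve of level $q$ is active, because $m$ is even and $\phi_*(N')=1$.

Suppose that $c$ is active and has level $j>q$. We apply Lemma~\ref{lem:average} to the disc containing $0$. Since $q\geq2$, the two points that it provides lie in a set consisting of $0$ and $q$ points of $\Omega$. This gives an active curve of level $q$, which is a contradiction. If $c$ has level $j<q$, then the disc containing $\infty$ contains more than $p$ points of $\Omega$, and we argue in the same way using $p\geq2$. So no active curve separates $0$ from $\infty$.

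Modulo $N'$, the elements $\sigma$ and $\sigma'$ commute, and \eqref{eq:rel} gives
\[\phi_*(\sigma^{2m})\,\phi_*(\sigma'^{\,2m})=\phi_*(T_{q-1}^{2m})\,\phi_*(T_{q+1}^{2m})=1.\]
Both $\sigma^2$ and $\sigma'^{\,2}$ are Dehn twists. So, by \eqref{eq:pos} and (P1), both factors on the left are trivial. The same argument applies after conjugating \eqref{eq:rel} by any element of $M$. Hence no active curve encloses just two points of $\Omega$ and no other marked points.

Every remaining curve bounds a disc whose marked points all lie in $\Omega$. If such a curve were active, then Lemma~\ref{lem:average} would give an active curve enclosing just two of these points, and we have excluded that.
\end{proof}

\begin{proofof}{Proposition~\ref{prop:free}}
Since $a_1^2$ is a Dehn twist, Lemma~\ref{lem:inactive} shows that $\phi_*(a_1^{2m})=1$. So if $a_1^k\in H$, then $f(a_1^k)^{2m}=1$, and (i) follows.

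For (ii), we first show that $C$ is compact. Suppose not, and let $Z$ be the normalisation of an irreducible algebraic curve in $Y^\circ$ on which $\phi$ is not constant. The induced map $\overline Z\to\overline C$ of smooth compactifications is surjective. So a small loop around some puncture of $Z$ maps to a positive element of $\pi_1(C)$. But the map $Z\to\cM$ extends to a map $\overline Z\to\overline\cM$, so this loop represents a product of commuting Dehn twists in $PM$. By Lemma~\ref{lem:inactive}, its $m$th power has trivial image in $\pi_1(C)$, which is a contradiction.

Thus $\pi_1^{\rm orb}(C)$ is a cocompact Fuchsian group, and it contains a closed surface group $\Pi$ with finite index. Let $H_1$ be the inverse image in $H$ of the inverse image of $\Pi$ in $K/N'$, and let $\kappa:H_1\to\Pi$ be the resulting epimorphism. Its kernel is an extension of a cyclic group by the finitely generated group $\Phi$, and $f|_{H_1}$ factors through it.
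\end{proofof}

\section{Comparing $G$ with Artin groups}\label{sec:artin}
Let $A$ be an Artin group, let $(\cW,S)$ be its Coxeter system, and let $R$ be the set of reflections of $\cW$. We write $\bb s$ for the generator of $A$ corresponding to $s\in S$, and $\bar x$ for the image in $\cW$ of $x\in A$. We recall that $\cW$ is finite if and only if $R$ is finite.

Suppose for the moment that $\cW$ is finite. By \cite{Brieskorn}, the kernel $P$ of $A\to\cW$ is the fundamental group of the complement $\mathcal V$ of the complexified reflecting hyperplanes. For $r\in R$, let $L_r$ be a linear form defining the hyperplane of $r$, and let $\omega_r:P\to\Z$ be the winding number of $L_r$.

\begin{lemma}\label{lem:arr}
Suppose that $\cW$ is finite, and that $r,r'\in R$ do not commute. Then there is an epimorphism $f_{r,r'}$ from $P$ onto a non-abelian free group, with finitely generated kernel, through which $\omega_r-\omega_{r'}$ factors.
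\end{lemma}
\begin{proof}
The subspace $L_r=L_{r'}=0$ lies in $k\geq3$ reflecting hyperplanes. The function $L_r/L_{r'}$ is a submersion from $\mathcal V$ onto the complement of $k$ points in $\PP^1$. Each of its fibres is the complement of an arrangement in a hyperplane, and so is connected. It is therefore a pencil without multiple fibres, and we take $f_{r,r'}$ to be the induced homomorphism.
\end{proof}

\subsection{Artin groups as quotients}
Let $\Z R$ be the free abelian group with basis $\{e_r:r\in R\}$, on which $\cW$ acts by conjugation. We use the homomorphism
\[\nu:A\to\Z R\rtimes\cW,\qquad\bb s\mapsto(e_s,s),\]
which goes back to Tits \cite{Tits}; his methods are also the basis of the non-isomorphism results of \cite{PartII}. When $\cW$ is finite, we have $\nu(y)=(\sum_r2\omega_r(y)e_r,1)$ for all $y\in P$. Indeed, this holds for the conjugates of the elements $\bb s^2$, and these generate $P$.

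\begin{proofof}{Theorem~\ref{thm:quot}}
Suppose that $\psi:G\to A$ is an epimorphism, and that $|S|\geq2$. The abelianisation of $A$ is free abelian, with rank equal to the number of conjugacy classes of reflections. So $R$ is a single class, $\cW$ is irreducible, and $\psi$ induces an isomorphism of abelianisations. It follows that, if $\nu(\psi(g))=(v,u)$, then the sum of the coordinates of $v$ is $\pm\lambda(g)$.

We apply this first with $g=\bb w^h$. Then $v\neq0$, and $(v,u)$ commutes with each $(e_s,s)$. So $u$ commutes with $s$, and $v+e_s=e_s+sv$. Thus $v$ is $\cW$-invariant. Since $v$ has finite support and $\cW$ is transitive on $R$, we conclude that $R$, and hence $\cW$, is finite.

Now let $\nu(\psi(a_1))=(v,u)$, where $v=\sum v_re_r$ and $\sum v_r=\pm1$. Let $k$ be the order of $u$, and put $y:=\psi(a_1^k)\in P$. Whenever $r$ and $r'$ do not commute, we can apply Proposition~\ref{prop:free}\,(i) to $f_{r,r'}\circ\psi$ on $\psi^{-1}(P)$, and we get $\omega_r(y)=\omega_{r'}(y)$. Since $\cW$ is irreducible, $\omega_r(y)$ is independent of $r$. So all coordinates of
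\[v+uv+\cdots+u^{k-1}v\]
are equal, and their common value is $\pm k/|R|$. Summing over an orbit $O$ of $\langle u\rangle$ on $R$ gives $\sum_{r\in O}v_r=\pm|O|/|R|$. This is an integer, so $\langle u\rangle$ is transitive on $R$.

But $u$ has odd length, and so it has determinant $-1$ in the reflection representation. It therefore has an eigenvector $x$ with eigenvalue $-1$. By transitivity, $|(x,\alpha)|$ takes the same value for all unit roots $\alpha$, and this value is non-zero because the roots span the space. The unit vectors in a plane that give a fixed non-zero value of $|(x,\alpha)|$ lie on at most two lines. However, the roots of two non-commuting reflections span a plane that contains at least three lines of roots. This is a contradiction.
\end{proofof}

\subsection{Commensurability}
When $\cW$ is infinite, we shall replace Lemma~\ref{lem:arr} by an action on a tree. The idea of using a torsion-free subgroup of $\cW$ to obtain a family of disjoint walls is taken from \cite{DJ}. We refer to \cite{Serre} for groups acting on trees.

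\begin{proofof}{Theorem~\ref{thm:comm}}
Suppose that a group $H$ is embedded with finite index in both $G$ and $A$. We are free to replace $H$ by a subgroup of finite index.

Suppose first that $\cW$ is finite. By Proposition~\ref{prop:burau}\,(iv), $A$ is not abelian, so there are non-commuting reflections $r$ and $r'$. We may assume that $H\leq P$. The restriction $f$ of $f_{r,r'}$ to $H$ has non-abelian free image and finitely generated kernel. Let $\kappa:H_1\to\Pi$ be as in Proposition~\ref{prop:free}\,(ii). The kernel of the induced map from $\Pi$ to the free group is $\kappa(H_1\cap\ker f)$, which is finitely generated and of infinite index. By Lemma~\ref{lem:normal} it is trivial. So $\Pi$ is free, which is a contradiction.

Now suppose that $\cW$ is infinite. As a finitely generated linear group in characteristic zero, it is residually finite, and it has a torsion-free normal subgroup $\cW_0$ of finite index. Since $R$ is infinite, there are distinct reflections $r_1$ and $r_2$ in the same coset of $\cW_0$. Choose a normal subgroup $\cW_1\leq\cW_0$ of finite index in $\cW$ with $r_1r_2\notin\cW_1$, and put $R_i:=R\cap r_i\cW_1$. The sets $R_1$ and $R_2$ are disjoint, and each is invariant under conjugation by $\cW_1$. The product of two distinct elements of $R_1\cup R_2$ lies in $\cW_0$, and so it has infinite order. We may assume that $H$ maps into $\cW_1$.

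Let $\mathcal X$ be the Cayley $2$-complex of the standard presentation of $A$. To the edge $e$ from $x$ to $x\bb s$ we attach the label $\bar xs\bar x^{-1}\in R$ and the element $\mu_e:=x\bb sx^{-1}\in A$. Each $2$-cell is bounded by two directed paths of some length $m_{ss'}<\infty$, which start at a vertex $x$ and spell alternating words in $\bb s$ and $\bb s'$. Each reflection of the finite dihedral group $\bar x\langle s,s'\rangle\bar x^{-1}$ occurs as a label exactly once on each of these paths. At most one of those reflections lies in $R_1\cup R_2$. If there is one, then we join the midpoints of the two edges that it labels by an arc across the cell.

These arcs, and the midpoints of all edges with labels in $R_1\cup R_2$, form a graph in $\mathcal X$ whose components we call \emph{walls}. Each wall has a single label, and is two-sided, with a transverse orientation given by the directions of the edges that it meets. Since $\mathcal X$ is simply connected, the graph $\cT$ dual to the walls is a tree. The group $H$ acts on $\cT$, preserving the orientations of its edges.

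For $y\in H$ and $i=1,2$, let $\omega_i(y)$ be the signed number of crossings of walls with labels in $R_i$, along any path from any vertex $x$ to $yx$. This defines a homomorphism $\omega_i:H\to\Z$ that vanishes on the vertex stabilisers of $\cT$. So it factors through the natural epimorphism $f$ from $H$ onto the free group $\pi_1(H\backslash\cT)$. Suppose that $e$ has its label in $R_i$, and that $\mu_e^k\in H$ with $k>0$. Then the directed path from $x$ to $\mu_e^kx=x\bb s^k$ has constant label, so $\omega_i(\mu_e^k)=k$ and $\omega_{3-i}(\mu_e^k)=0$. Thus $\omega_1$ and $\omega_2$ are linearly independent, and $\pi_1(H\backslash\cT)$ is non-abelian.

Let $\kappa:H_1\to\Pi$ be as in Proposition~\ref{prop:free}\,(ii). The restriction of $\omega:=\omega_1+\omega_2$ to $H_1$ factors through $\kappa$. Choose $k>0$ such that $H_1$ contains all $k$th powers in $A$. For each edge $e$ that meets a wall, $\omega(\mu_e^k)\neq0$. So the centraliser $Z_e$ of $\kappa(\mu_e^k)$ in $\Pi$ is infinite cyclic, and the map $\Pi\to\Z$ induced by $\omega$ is injective on $Z_e$.

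We claim that $Z_e$ depends only on the wall that meets $e$. It is enough to consider two edges $e$ and $e'$ that are joined by an arc across a $2$-cell. With $x$, $s$ and $s'$ as above, put
\[\zeta:=x(\bb s\bb s')^{m_{ss'}}x^{-1}.\]
This is central in $x\langle\bb s,\bb s'\rangle x^{-1}$, so it commutes with $\mu_e$ and $\mu_{e'}$. There is a directed path from $x$ to $\zeta^kx$ that begins with one side of the cell, and hence $\omega(\zeta^k)>0$. So $\kappa(\zeta^k)$ is a non-trivial element of $Z_e\cap Z_{e'}$, and both groups are equal to its centraliser. This proves the claim.

Now suppose that $y\in H_1$ stabilises the wall that meets $e$. Since $y\mu_ey^{-1}=\mu_{ye}$, the element $\kappa(y)$ normalises $Z_e$, and so it lies in $Z_e$. Also $\omega(y)=0$, because $y$ fixes an edge of $\cT$. Therefore $\kappa(y)=1$.

It follows that $\kappa$ factors through the quotient $H_2$ of $H_1$ by the subgroup generated by all of its edge stabilisers in $\cT$. This quotient is the fundamental group of a graph of groups with trivial edge groups, so it has $\pi_1(H_1\backslash\cT)$ as a free factor. That free group has rank at least $2$, because $\omega_1$ and $\omega_2$ remain independent on $H_1$. Hence $H_2$ is a free product of two non-trivial groups. The kernel of $H_2\to\Pi$ is finitely generated and has infinite index, so it is trivial by Lemma~\ref{lem:normal}. Thus the closed surface group $\Pi$ is a free product of non-trivial groups, and this contradiction completes the proof.
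\end{proofof}

\end{document}
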